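\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Second-Order Coding Rates for Finite-State Channels, with an Application to Memoryless Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second-order coding rate of every indecomposable finite-state channel without feedback, and of every connected unifilar finite-state channel with feedback. The proof bounds the information density by a martingale, through a controlled form of Poisson's equation, and then applies a Lindeberg argument. As an application, we obtain a single-letter formula for the second-order rate of every discrete memoryless channel with feedback, which shows that timid/bold coding is optimal.
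\end{abstract}

\section{Introduction}

\citet{strassen} showed that the central limit theorem governs how quickly channel codes can approach capacity. For a discrete memoryless channel (DMC) of capacity $C$, the largest number $M^*(n,\eps)$ of messages that can be sent in $n$ channel uses with error probability $\eps$ satisfies
\begin{equation}\label{eq: strassen}
\log M^*(n,\eps)=nC+\sqrt{nV_\eps}\,\Phi^{-1}(\eps)+o(\sqrt n),
\qquad
V_\eps=\begin{cases}V_{\min},&\eps<1/2,\\ V_{\max},&\eps\ge 1/2.\end{cases}
\end{equation}
Here $\Phi$ is the standard normal distribution function, and $V_{\min},V_{\max}$ are the extreme variances of the information density over capacity-achieving inputs. Since \citet{hayashi} and \citet{ppv10}, this expansion has been the usual benchmark for codes of moderate length.

Much less is known for channels with memory. Expansions of this form have been proved for the Gilbert--Elliott channel \citep{ppv11a}, for channels with a known state that does not depend on the input \citep{tt}, and for conditionally additive Markov noise \citep{hw}. In those models an optimal input is known explicitly. For a general indecomposable finite-state channel \citep{bbt,gallager}, such as a channel with intersymbol interference, capacity is known only as a limit. To our knowledge, it has been open whether \eqref{eq: strassen} holds for these channels with any choice of constants.

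With feedback, the $\sqrt n$ term has been open even for DMCs. Feedback does not change it for certain symmetric channels \citep{ppv11b}, but \citet{aw} found that it can do so in general. \citet{wsa} proved, assuming $V_{\min}>0$, that feedback helps exactly when $V_{\min}<V_{\max}$. Their timid/bold scheme uses an input of low variance when the transmission is going well and one of high variance otherwise. Their converse for this case involves the extreme variances over single input letters in place of $V_{\min}$ and $V_{\max}$, so it does not match the scheme in general. For unifilar channels, feedback capacity is the value of a dynamic program \citep{pcvw}, and we know of no general second-order result.

This paper settles both questions by adapting the method of \citet{srikant} for the Markov chain central limit theorem. That method has three steps. Poisson's equation turns an additive functional into a martingale. A Lindeberg decomposition compares the martingale with a Gaussian. Finally, in the corrected version of that paper, a second Poisson equation removes the random conditional variance. In a channel, an encoder steers the chain and the optimal output law need not be Markov, so each step has to change:
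\begin{itemize}
\item Poisson's equation becomes a Bellman equation on output histories. We perturb the optimal output law on a block of length $L$ so that the solution is $O(\log L)$. Without feedback, a Doob martingale serves the same purpose.
\item The Lindeberg decomposition is carried out along an explicit solution of a nonlinear heat equation.
\item The conditional variance cannot be averaged out, because the encoder chooses it. We solve a second capacity problem in which this variance is a reward. The dual solution penalizes every variance outside the range attained by nearly optimal inputs. It also lets us compare that range at two block lengths and prove that it converges, without knowing an optimal input.
\end{itemize}

Several ingredients come from earlier work. The limiting control problem was solved by \citet{mcnamara} and brought into channel coding by \citet{wsa}; it is also a case of the $G$-normal limit theory in \citep{peng}. Bellman equations for a test output law were used to bound feedback capacity by \citet{sp}. Mixing over restart times is a device from universal compression \citep{willems}. Lipschitz bounds on output log-probabilities and smoothing by a small amount of noise appear in the converses of \citet{pv} and \citet{lhv}, respectively.

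We prove the following results, all for finite alphabets and every $\eps\in(0,1)$:
\begin{itemize}
\item Strassen's expansion \eqref{eq: strassen} holds for every indecomposable finite-state channel without feedback (Theorem~\ref{thm: main}).
\item For every connected unifilar channel with feedback, the coefficient of $\sqrt n$ is the explicit function \eqref{eq: q} of $\eps$ and two variances (Theorem~\ref{thm: main}).
\item For a DMC with feedback, these variances are Strassen's $V_{\min}$ and $V_{\max}$. Hence timid/bold coding attains the optimal second-order rate (Corollary~\ref{cor: DMC}).
\end{itemize}
For channels with memory, our variances are limits of finite-block quantities, as the capacity is. We prove that the limits exist and are finite, but we give neither a closed form for them nor a rate for the $o(\sqrt n)$ term.

Section~\ref{sec: martingales} contains the martingale limit theorem, and Section~\ref{sec: channels} uses it to treat finite-state channels. Section~\ref{sec: DMC} specializes to DMCs, and Section~\ref{sec: conclusions} lists open questions. Two auxiliary lemmas are proved in the appendices.

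\section{Controlled Martingale Central Limit Theorem}\label{sec: martingales}

We first study martingales whose conditional variances may be chosen adaptively from an interval $[\alpha^2,\beta^2]$.

\subsection{Preliminaries}

The Wasserstein distance between two laws on $\mathbb R$ is the largest difference between their expectations of a $1$-Lipschitz function. For $0<\alpha\le\beta$, define the distribution function
\[
\Gamma(w)=\frac{2\alpha}{\alpha+\beta}\Phi\Bigl(\frac w\alpha\Bigr)\quad(w\le0),
\qquad
\Gamma(w)=1-\frac{2\beta}{\alpha+\beta}\Phi\Bigl(-\frac w\beta\Bigr)\quad(w>0).
\]
Its $\eps$-quantile is
\begin{equation}\label{eq: q}
q(\eps;\alpha,\beta)=
\begin{cases}
\alpha\,\Phi^{-1}\Bigl(\dfrac{(\alpha+\beta)\eps}{2\alpha}\Bigr),&(\alpha+\beta)\eps<\alpha,\\[2ex]
\beta\,\Phi^{-1}\Bigl(1-\dfrac{(\alpha+\beta)(1-\eps)}{2\beta}\Bigr),&(\alpha+\beta)\eps\ge\alpha.
\end{cases}
\end{equation}
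We use this formula also for $\alpha=0<\beta$, and set $q(\eps;0,0)=0$. Then $q$ is continuous on $\{0<\eps<1,\ 0\le\alpha\le\beta\}$, and $q(\eps;\beta,\beta)=\beta\Phi^{-1}(\eps)$.

\begin{lemma}\label{lem: step}
Let $0<\alpha\le\beta$, $\theta>0$, $z'\in\mathbb R$ and $u(t,x)=\Gamma((z'-x)/\sqrt t)$. Let $\nu_*(x)=\alpha^2$ for $x\ge z'$ and $\nu_*(x)=\beta^2$ for $x<z'$. Then $\partial_xu$ and $\partial_x^2u$ are bounded for $t\in[\theta,1+\theta]$, and $(\nu-\nu_*(x))\partial_x^2u\ge0$ for all $\nu\in[\alpha^2,\beta^2]$. If $\xi$ is centered with variance $\nu$, then uniformly in $x$ and $t\in[\theta+1/k,1+\theta]$,
\[
E\,u\Bigl(t-\frac1k,\,x+\frac{\xi}{\sqrt k}\Bigr)-u(t,x)
=\frac{\nu-\nu_*(x)}{2k}\,\partial_x^2u(t,x)+O\Bigl(\frac{1+E|\xi|^3}{k^{3/2}}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\sigma(w)$ be $\alpha$ for $w\le0$ and $\beta$ for $w>0$. Then
\[
\Gamma'(w)=\frac{2}{\alpha+\beta}\Phi'\Bigl(\frac{w}{\sigma(w)}\Bigr),
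\qquad
\sigma(w)^2\,\Gamma''(w)=-w\,\Gamma'(w).
\]
Thus $\Gamma''$ is continuous and piecewise smooth, and all derivatives of $\Gamma$ have Gaussian decay. So $\partial_xu$, $\partial_x^2u$ and $\partial_tu$ are bounded and Lipschitz on $[\theta,1+\theta]\times\mathbb R$. The second identity shows that $\partial_tu=\frac12\nu_*\partial_x^2u$ and that $\partial_x^2u$ has the sign of $x-z'$. Taylor's formula and $\nu\le1+E|\xi|^3$ finish the proof.
\end{proof}

\subsection{The Limit Theorem}

For each $n$, let $\xi_1,\dots,\xi_k$ be adapted to a filtration $\{\cF_j\}$, where $k=k_n\to\infty$. Put $T=k^{-1/2}\sum_{j\le k}\xi_j$.

\begin{theorem}\label{thm: martingale}
Let $0\le\alpha\le\beta$ and $\eps\in(0,1)$.
\begin{enumerate}
\item Suppose the $\xi_j$ are martingale differences with $\sum_jE|\xi_j|^3=o(k^{3/2})$. Put
\[
\nu_j=E(\xi_j^2\mid\cF_{j-1}),\qquad d=\frac1k\sum_{j=1}^k\dist\bigl(\nu_j,[\alpha^2,\beta^2]\bigr).
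\]
If $z>q(\eps;\alpha,\beta)$ and $\delta_n\to0$, then $\liminf_n\Pr(T\le z\text{ or }d>\delta_n)>\eps$.

\item Let $\zeta^-,\zeta^+$ be centered variables, depending on $n$, with variances tending to $\alpha^2,\beta^2$ and with $E|\zeta^\pm|^3=o(\sqrt k)$. For each $z<q(\eps;\alpha,\beta)$ there are $z'$ and $\eta>0$ with the following property. Let $Z_j$ be standard normal, $\cF_j$-measurable and independent of $(\cF_{j-1},\xi_j)$. At step $j$, select $\zeta^-$ if
\[
k^{-1/2}\sum_{i<j}(\xi_i+\sqrt\eta\,Z_i)\ge z',
\]
and select $\zeta^+$ otherwise. If the law of $\xi_j$ given $\cF_{j-1}$ is uniformly within Wasserstein distance $o(k^{-1/2})$ of the law of the selected variable, then $\limsup_n\Pr(T\le z)<\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\eta>0$, let $\Gamma_\eta$ and $u$ be the functions above for the parameters $\sqrt{\alpha^2+\eta}$ and $\sqrt{\beta^2+\eta}$. We will modify the increments to $\hat\xi_j$ and put $\hat T_j=k^{-1/2}\sum_{i\le j}\hat\xi_i$. With $t_j=1+\theta-j/k$, the Lindeberg decomposition is
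\begin{equation}\label{eq: lindeberg}
E\,u(\theta,\hat T_k)-u(1+\theta,0)=\sum_{j=1}^kE\bigl[u(t_j,\hat T_j)-u(t_{j-1},\hat T_{j-1})\bigr].
\end{equation}
As $\theta\to0$, we have $u(1+\theta,0)\to\Gamma_\eta(z')$, and $u(\theta,\cdot)$ tends to the indicator of $(-\infty,z')$ uniformly outside each neighborhood of $z'$.

For the first statement, choose $\eps'>\eps$ and $q(\eps';\alpha,\beta)<z'<z''<z$. By continuity of $q$, we have $\Gamma_\eta(z')>\eps'$ for small $\eta$. Let $\hat\nu_j$ be the point of $[\alpha^2,\beta^2]$ nearest to $\nu_j$. Using independent standard normal variables $Z_j$, and reading $\hat\nu_j/0$ as $\infty$, set
\[
\hat\xi_j=\min\Bigl\{1,\sqrt{\hat\nu_j/\nu_j}\Bigr\}\,\xi_j+\sqrt{\eta+(\hat\nu_j-\nu_j)^+}\;Z_j .
\]
These are martingale differences with conditional variances $\hat\nu_j+\eta$, and $E|\hat\xi_j|^3=O(1+E|\xi_j|^3)$. By Lemma~\ref{lem: step}, the sum in \eqref{eq: lindeberg} is at least $-o(1)$. Letting $n\to\infty$ and then $\theta\to0$ gives $\liminf_n\Pr(\hat T_k\le z'')\ge\eps'$.

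The conditional variance of $\hat\xi_j-\xi_j$ is at most $\eta+|\nu_j-\hat\nu_j|$. Stop this martingale just before the predictable sum $k^{-1}\sum_{i\le j}|\nu_i-\hat\nu_i|$ exceeds $\delta_n$. Chebyshev's inequality gives
\[
\Pr\bigl(|\hat T_k-T|>z-z'',\ d\le\delta_n\bigr)\le\frac{\eta+\delta_n}{(z-z'')^2}.
\]
Taking $\eta<(\eps'-\eps)(z-z'')^2$ proves the first statement.

For the second, choose $\eps'<\eps$ and $z<z''<z'<q(\eps';\alpha,\beta)$. Take $\eta$ so small that $\Gamma_\eta(z')<\eps'$ and $\Pr(\sqrt\eta Z_1>z''-z)<\eps-\eps'$. Set $\hat\xi_j=\xi_j+\sqrt\eta Z_j$. Since $u$ is Lipschitz in $x$, replacing $\xi_j$ by the selected variable changes the $j$th term of \eqref{eq: lindeberg} by $o(1/k)$. After this replacement the increment has variance $\nu_*(\hat T_{j-1})+o(1)$, so Lemma~\ref{lem: step} shows that the term is $o(1/k)$. Hence $\limsup_n\Pr(\hat T_k\le z'')\le\eps'$. Since $\hat T_k-T\sim N(0,\eta)$, the statement follows.
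\end{proof}

\section{Finite-State Channels}\label{sec: channels}

A finite-state channel has finite input, output and state alphabets $\mathcal X,\cY,\cS$. Given the past, the input $X_t=x$ and the state $S_{t-1}=s$, the pair $(Y_t,S_t)$ has law $p(\cdot,\cdot\mid x,s)$. The initial state is fixed and known to both terminals. Logarithms are natural, $\ell_L=\log(L+1)$, and $c$ denotes a constant that depends only on the channel and may change from line to line.

\subsection{Model and Main Result}

\begin{assumption}\label{assume: channel}
One of the following two cases holds.
\begin{enumerate}
\item There is no feedback, and the channel is indecomposable. That is, for some $N_0$ and every input word of length $N_0$, the laws of $S_{N_0}$ from any two initial states are within total variation distance $1/2$.
\item The encoder sees $Y^{t-1}=(Y_1,\dots,Y_{t-1})$ before choosing $X_t$. The channel is unifilar, meaning that $S_t=F(S_{t-1},X_t,Y_t)$ for a function $F$. It is also connected, meaning that each state can be reached from each other state with positive probability under some input word.
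\end{enumerate}
\hfill$\diamond$
\end{assumption}

A channel whose output law depends on the current input and finitely many previous inputs fits both cases. The Gilbert--Elliott channel fits the first, and the trapdoor channel fits the second.

A \emph{strategy} of length $L$ is an input word in case 1. In case 2 it is a sequence of maps $\cY^{t-1}\to\mathcal X$, $t\le L$. Let $\cA_L$ be the finite set of strategies, and let $W_{s,a}$ be the law of $Y=Y^L$ under $a\in\cA_L$ from the initial state $s$. Let $M^*(n,\eps)$ be the largest number of messages that can be sent, using strategies in $\cA_n$, with average error probability at most $\eps$.

For a law $P$ on $\cA_L$, let $A\sim P$ and let $P_Y$ be the resulting output law. Define
\[
\iota=\log\frac{W_{s,A}(Y)}{P_Y(Y)},\qquad I_s(P)=E\,\iota,\qquad C_L(s)=\max_PI_s(P).
\]
We use the standard dual formula for capacity with an input cost \citep[Chapter 8]{ck}. For every $h:\cA_L\to\mathbb R$,
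\begin{equation}\label{eq: dual}
\max_P\Bigl\{I_s(P)+\sum_aP(a)h(a)\Bigr\}=\min_Q\max_a\bigl\{D(W_{s,a}\|Q)+h(a)\bigr\},
\end{equation}
where $D$ is relative entropy. Let $Q_L^*$ be the average of the uniform law on $\cY^L$ and of one minimizer in \eqref{eq: dual}, with $h=0$, for each $s$. Then
\begin{equation}\label{eq: Qstar}
D(W_{s,a}\|Q_L^*)\le\max_{s'}C_L(s')+\log(|\cS|+1)\qquad\text{for all }s,a.
\end{equation}
The next lemma, proved in Appendix~\ref{app: capacity}, defines the capacity $C$.

\begin{lemma}\label{lem: capacity}
There is a number $C$ such that $|C_L(s)-LC|\le c\,\ell_L$ for all $L$ and $s$.
\end{lemma}

Define the set of nearly optimal inputs and their truncated variance by
\[
\cP_L=\{(s,P):I_s(P)\ge LC-L^{1/3}\},
\qquad
v(s,P)=\frac1L\,E\min\bigl\{(\iota-LC)^2,\ L^{1.1}\bigr\}.
\]
The set $\cP_L$ is nonempty for large $L$. The truncation prevents a rarely used bad strategy from inflating the variance.

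\begin{theorem}\label{thm: main}
Under Assumption~\ref{assume: channel}, the limits
\[
V_{\min}=\lim_{L\to\infty}\Bigl(\inf_{\cP_L}v\Bigr),\qquad V_{\max}=\lim_{L\to\infty}\Bigl(\sup_{\cP_L}v\Bigr)
\]
exist and are finite. For every $\eps\in(0,1)$ and every initial state,
\[
\log M^*(n,\eps)=nC+z_0\sqrt n+o(\sqrt n),
\qquad
z_0=\begin{cases}
\sqrt{V_\eps}\,\Phi^{-1}(\eps)&\text{in case 1},\\
q\bigl(\eps;\sqrt{V_{\min}},\sqrt{V_{\max}}\bigr)&\text{in case 2},
\end{cases}
\]
with $V_\eps$ as in \eqref{eq: strassen}.
\end{theorem}

The constants $C,V_{\min},V_{\max}$ are computed with the strategies of the case at hand. Since $z_0$ is continuous in $\eps$, expurgation gives the same result for maximal error probability.

\subsection{A Martingale Bound for the Information Density}

We record two facts for case 1. First, fix an input word and two initial states. Couple the states maximally every $N_0$ steps, and let the two runs agree once the states meet. Then
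\begin{equation}\label{eq: coupling}
\text{the two output words differ in at most $2N_0$ places on average.}
\end{equation}
Second, for a law $Q$ on $\cY^L$, let $\tilde Q$ be the law obtained by replacing each symbol, independently with probability $1/(L+1)$, by a uniform symbol. Then $\tilde Q\ge Q/e$. Changing one symbol of $y$ changes $\log\tilde Q(y)$ by at most $\log(|\cY|(L+1))$. Under $Q$, the variable $\log(\tilde Q/Q)$ is at least $-1$ and has mean at most $0$, so its mean absolute value is at most $2$.

\begin{lemma}\label{lem: majorant}
For each $L$ there are a law $Q_L$ on $\cY^L$ and functions $H_{s,a}(y)$ such that, under every $W_{s,a}$,
\[
\log\frac{W_{s,a}(Y)}{Q_L(Y)}\le LC+H_{s,a}(Y)+c\,\ell_L\quad\text{a.s.},
\]
and $H=H_{s,a}(Y)$ satisfies $EH=0$, $\|H\|_4\le c\sqrt L\,\ell_L$ and $|H|\le cL\ell_L$.
\end{lemma}

\begin{proof}
In each case $H$ will be a sum of $L$ martingale differences bounded by $c\,\ell_L$. The bound on $\|H\|_4$ then follows from Burkholder's inequality.

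\paragraph{Case 1.}
Take $Q_L=\tilde Q_L^*$, $\varphi=\log(\tilde W_{s,a}/Q_L)$ and $H=\varphi(Y)-E\varphi(Y)$. Then $\log(W_{s,a}/Q_L)\le\varphi+1$. By \eqref{eq: Qstar} and Lemma~\ref{lem: capacity},
\[
E\varphi(Y)\le D(W_{s,a}\|Q_L^*)+1\le LC+c\,\ell_L .
\]
Consider the Doob martingale of $\varphi(Y)$ in the filtration of the pairs $(Y_t,S_t)$. Changing one symbol changes $\varphi$ by at most $c\,\ell_L$. Applying \eqref{eq: coupling} from two possible values of $S_t$ shows that the increments are at most $c\,\ell_L(1+2N_0)$.

\paragraph{Case 2.}
Draw a word from $Q_L^*$. For $t=1,\dots,L-1$ in turn, independently with probability $1/(L+1)$, replace its last $L-t$ symbols by a fresh sample from $Q^*_{L-t}$. Let $Q_L$ be the law of the final word. The first $t$ symbols do not depend on the replacements at times $t$ and later. Considering the event that the last fresh sample is drawn at time $t$, we obtain
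\begin{equation}\label{eq: restart}
Q_L(\,\cdot\mid y^t)\ge\frac{Q^*_{L-t}(\cdot)}{e(L+1)},\qquad 0\le t<L .
\end{equation}
As $Q^*_{L-t}$ has a uniform component, this also gives $Q_L(y_{t+1}\mid y^t)\ge 1/(cL)$. Define $U_L=0$ and
\[
U_t(s,y^t)=\max_{a\in\cA_{L-t}}D\bigl(W_{s,a}\,\big\|\,Q_L(\,\cdot\mid y^t)\bigr)-(L-t)C .
\]
By \eqref{eq: restart}, \eqref{eq: Qstar} and Lemma~\ref{lem: capacity}, we have $U_t\le c\,\ell_L$. By \eqref{eq: dual}, we have $U_t\ge C_{L-t}(s)-(L-t)C\ge-c\,\ell_L$.

The chain rule for relative entropy gives the controlled Poisson equation
\begin{equation}\label{eq: bellman}
C+U_{t-1}(s,y^{t-1})=\max_x\sum_{y_t}p(y_t\mid x,s)\Bigl[\log\frac{p(y_t\mid x,s)}{Q_L(y_t\mid y^{t-1})}+U_t\bigl(F(s,x,y_t),y^t\bigr)\Bigr].
\end{equation}
Let $g_t$ be the bracket evaluated along the trajectory of $a$. Then $|g_t|\le c\,\ell_L$ a.s. Put $H=\sum_t(g_t-E[g_t\mid Y^{t-1}])$. Equation \eqref{eq: bellman} gives $E[g_t\mid Y^{t-1}]\le C+U_{t-1}$, and therefore
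\[
\log\frac{W_{s,a}(Y)}{Q_L(Y)}=\sum_{t=1}^L(g_t-U_t)\le H+LC+U_0 . \qedhere
\]
\end{proof}

For nearly optimal inputs, any bound of this type is almost an equality.

\begin{lemma}\label{lem: saturation}
Let $(s,P)\in\cP_L$. Suppose that, for some law $Q$ and integrable variables $H,G,R$ with $EH=0$ and $G,R\ge0$,
\[
\log\frac{W_{s,A}(Y)}{Q(Y)}\le LC+H-G+R\quad\text{a.s.}
\]
Then
\[
EG+D(P_Y\|Q)\le L^{1/3}+ER,\qquad E|\iota-LC-H|\le L^{1/3}+2ER+2 .
\]
If also $ER=O(L^{0.41})$ and $\|H\|_4=O(\sqrt L\,\ell_L)$, then $v(s,P)=EH^2/L+O(L^{-0.04})$.
\end{lemma}

\begin{proof}
Let $\Delta\ge0$ be the slack in the assumed inequality, so that
\[
\iota-LC-H=R-G-\Delta-\log\frac{P_Y(Y)}{Q(Y)} .
\]
Taking expectations gives $EG+E\Delta+D(P_Y\|Q)\le L^{1/3}+ER$. The negative part of $\log(P_Y/Q)$ has mean at most $1$ under $P_Y$, so the second bound follows. The function $\min\{x^2,L^{1.1}\}$ is $2L^{0.55}$-Lipschitz, and $E(H^2-L^{1.1})^+\le L^{-1.1}EH^4$. These two facts give the last claim.
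\end{proof}

\subsection{Controlling the Conditional Variance}

Let $\nu_s(a)=EH_{s,a}^2/L$, which lies in $[0,c\,\ell_L^2]$, and let $\nu_s(P)=\sum_aP(a)\nu_s(a)$. Let $v_L^-$ and $v_L^+$ be the minimum and maximum of $\nu_s(P)$ over $\cP_L$, and put $J_L=[v_L^-,v_L^+]$. Lemmas~\ref{lem: majorant} and~\ref{lem: saturation} give
\begin{equation}\label{eq: v nu}
v(s,P)=\nu_s(P)+O(L^{-0.04})\qquad\text{uniformly on }\cP_L .
\end{equation}

The next lemma takes the place of the second Poisson equation in \citep{srikant}. It provides one output law under which every strategy pays for a variance outside $J_L$.

\begin{lemma}\label{lem: penalty}
There is a constant $c_1$ such that, for all large $L$, there is a law $\bar Q_L$ for which
\[
G_{s,a}=LC+H_{s,a}(Y)+c_1\ell_L-\log\frac{W_{s,a}(Y)}{\bar Q_L(Y)}
\]
satisfies, under every $W_{s,a}$,
\[
0\le G_{s,a}\le cL\ell_L\quad\text{a.s.},\qquad EG_{s,a}\ge L^{0.3}\dist\bigl(\nu_s(a),J_L\bigr).
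\]
\end{lemma}

\begin{proof}
For every $s$ and $P$,
\[
I_s(P)+L^{0.3}\bigl(\nu_s(P)-v_L^+\bigr)\le LC+c\,\ell_L .
\]
Indeed, on $\cP_L$ the second term is nonpositive and Lemma~\ref{lem: capacity} applies. Off $\cP_L$, the first term is below $LC-L^{1/3}$, and the second is at most $cL^{0.3}\ell_L^2\le L^{1/3}$. By \eqref{eq: dual} there is a law $Q_s^+$ with
\[
D(W_{s,a}\|Q_s^+)\le LC+c\,\ell_L-L^{0.3}\bigl(\nu_s(a)-v_L^+\bigr)\qquad\text{for all }a .
\]
The same argument gives a law $Q_s^-$ with $v_L^--\nu_s(a)$ in place of $\nu_s(a)-v_L^+$.

Let $\bar Q_L$ be the average of $Q_L$ and the $2|\cS|$ laws $Q_s^\pm$. Passing from any one of these laws to $\bar Q_L$ increases the log-likelihood ratio by at most $\log(2|\cS|+1)$. For $c_1$ large, Lemma~\ref{lem: majorant} gives $G_{s,a}\ge0$, and the bounds for $Q_s^\pm$ give the bound on $EG_{s,a}$. The upper bound on $G_{s,a}$ holds because $|H_{s,a}|\le cL\ell_L$, $\bar Q_L\le1$, and $W_{s,a}\ge e^{-cL}$ on its support.
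\end{proof}

We now join blocks together. Split a length $N\ge L$ into $k=\lfloor N/L\rfloor$ blocks of length $L$ and a last block of length $N-kL$, which may be empty. Let
\[
Q=\bar Q_L^{\otimes k}\otimes Q_{N-kL}.
\]
Let $\cF_j$ be generated by the strategy $A\in\cA_N$, which may be random, and by the outputs and states up to time $jL$. Given $\cF_{j-1}$, block $j$ starts from a known state $s_j$ and uses a known strategy $a_j$. Write $H_j,G_j,\nu_j$ for the corresponding quantities. The $H_j$ are martingale differences, and for $j\le k$,
\begin{equation}\label{eq: block moments}
E(H_j^2\mid\cF_{j-1})=L\nu_j,\qquad E(G_j\mid\cF_{j-1})\ge L^{0.3}\dist(\nu_j,J_L).
\end{equation}

The joint probability of $Y$ and $(s_2,\dots,s_{k+1})$ given $A$ is at most the product of the block likelihoods $W_{s_j,a_j}$. Hence $\log W_{s,A}(Y)$ exceeds the sum of the block log-likelihoods by at most $-\log\Pr(s_2,\dots,s_{k+1}\mid A,Y)$. This variable is nonnegative, and its mean is an entropy, at most $k\log|\cS|$. Lemmas~\ref{lem: majorant} and~\ref{lem: penalty} therefore give
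\begin{equation}\label{eq: blocks}
\log\frac{W_{s,A}(Y)}{Q(Y)}\le NC+\sum_{j=1}^{k+1}H_j-\sum_{j=1}^kG_j+R,
\qquad R\ge0,\quad ER\le ck\ell_L .
\end{equation}

\begin{lemma}\label{lem: limits}
The limits $V_{\min}$ and $V_{\max}$ exist and are finite. Moreover, $v_L^-\to V_{\min}$ and $v_L^+\to V_{\max}$.
\end{lemma}

\begin{proof}
Let $N$ be large, $N^{0.6}\le L\le N^{0.9}$ and $(s,P)\in\cP_N$. Apply Lemma~\ref{lem: saturation} at length $N$ to \eqref{eq: blocks}. Its hypotheses hold because $k\le N^{0.4}$ and, by Burkholder's and Minkowski's inequalities, $\|\sum_jH_j\|_4\le c\sqrt N\,\ell_N$. Together with \eqref{eq: v nu}, this gives
\[
\nu_s(P)=\frac1NE\Bigl(\sum_{j=1}^{k+1}H_j\Bigr)^2+O(N^{-0.04})=\frac1k\sum_{j=1}^kE\nu_j+O(N^{-0.04}).
\]
The second equality uses orthogonality and $L\ell_L^2/N=O(N^{-0.04})$. The same lemma gives $\sum_jEG_j\le N^{1/3}+ck\ell_L$. By \eqref{eq: block moments} and convexity,
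\[
\dist\Bigl(\frac1k\sum_{j=1}^kE\nu_j,\,J_L\Bigr)\le\frac{N^{1/3}+ck\ell_L}{kL^{0.3}}\le 2N^{-2/3}L^{0.7}+c\,\ell_LL^{-0.3}\le cN^{-0.03}.
\]
Thus $J_N$ lies in the $cN^{-0.03}$-neighborhood of $J_L$.

Now fix a large $L$ and let $N\ge L^2$. Replace $N$ by $\lceil N^{0.7}\rceil$ repeatedly until $N^{0.6}\le L$. At that point $L\le N^{6/7}\le N^{0.9}$, so the comparison above applies at every step and also to the final pair. The lengths decrease at least geometrically and stay above $L$, so the errors add up to at most $cL^{-0.03}$. Hence
\begin{equation}\label{eq: nested}
v_L^--cL^{-0.03}\le v_N^-\le v_N^+\le v_L^++cL^{-0.03}\qquad\text{for all }N\ge L^2 .
\end{equation}
Both sequences are therefore bounded. Letting $N\to\infty$ and then $L\to\infty$ gives $\limsup v_N^+\le\liminf v_L^+$ and $\liminf v_N^-\ge\limsup v_L^-$. So both sequences converge, and \eqref{eq: v nu} identifies the limits.
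\end{proof}

\subsection{Proof of the Main Result}

A \emph{scheme} of length $N$ consists of a random label $\Omega$, a strategy $a(\Omega)\in\cA_N$, and a score $f(\Omega,y)\ge0$ such that $Ef(\Omega,y)\le1$ for every fixed $y\in\cY^N$. Schemes can be run one after another, with fresh labels and with their scores multiplied. In case 2, the choice of each scheme may depend on earlier labels and outputs, and hence on the current state. Successive conditioning on the labels, with $y$ fixed, shows that the result is again a scheme.

The following lemma, proved in Appendix~\ref{app: transfer}, lets us use an input designed for one state when the channel is in another.

\begin{lemma}\label{lem: transfer}
There is a nondecreasing integer sequence $0\le r_L\le c\,\ell_L$ with the following property. For all states $s,s'$ and every law $P$ on $\cA_L$, there is a scheme of length $L+r_L$ such that the law of $\log f(\Omega,Y)$ from the initial state $s'$ is within Wasserstein distance $c\,\ell_L$ of the law of $\iota$ under $(s,P)$. In case 1 the scheme does not depend on $s'$.
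\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Lemma~\ref{lem: limits} gives the existence of the limits. We prove achievability in Step 1 and the converse in Steps 2--4.

\paragraph{Step 1: achievability.}
Fix $z<z_0$. Let $k=\lfloor n^{0.1}\rfloor$ and $L=\lfloor n/k\rfloor-r_n$. Then $k(L+r_L)\le n$ and $kL=n-O(k\log n)$. In case 2, choose $(s^\pm,P^\pm)\in\cP_L$ attaining $v_L^\pm$. In case 1, use a single pair for both signs: the one attaining $v_L^-$ if $\eps<1/2$, and the one attaining $v_L^+$ otherwise.

Let $\zeta^\pm$ have the law of $H_{s^\pm,A}(Y)/\sqrt L$ under $(s^\pm,P^\pm)$. These variables are centered, with third absolute moments $O(\ell_L^3)=o(\sqrt k)$. Their variances converge to numbers $\alpha^2\le\beta^2$ with $q(\eps;\alpha,\beta)=z_0$.

Run $k$ schemes from Lemma~\ref{lem: transfer} in succession. Let $f_j$ be the $j$th score, and put $\xi_j=(\log f_j-LC)/\sqrt L$. Choose the sign in each block by the rule in statement (2) of Theorem~\ref{thm: martingale}, including the variables $Z_j$ in the label. In case 1 the two signs give the same scheme, so no feedback is used.

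By Lemmas~\ref{lem: transfer} and~\ref{lem: saturation}, the law of $\xi_j$ given the whole past is within Wasserstein distance $cL^{-1/6}=o(k^{-1/2})$ of the selected law. Put $f=\prod_jf_j$ and $\gamma=\exp(kLC+z\sqrt{kL})$. Theorem~\ref{thm: martingale} gives $\limsup_n\Pr(f\le\gamma)<\eps$.

Now apply threshold decoding \citep{shannon}. Give $M=\lfloor\gamma/n\rfloor$ messages independent labels, and decode to the first message whose score exceeds $\gamma$. (If $\gamma<n$, use a single message.) A wrong label is independent of the output, so its score exceeds $\gamma$ with probability at most $1/\gamma$. The average error probability is thus at most $\Pr(f\le\gamma)+1/n$, which is below $\eps$ for large $n$. Some choice of labels does at least as well. Hence $\log M^*(n,\eps)\ge nC+z\sqrt n-o(\sqrt n)$.

\paragraph{Step 2: reduction of the converse to a martingale.}
Fix $z_0<z<z_1$. Use \eqref{eq: blocks} with $N=n$ and $L=\lceil n^{0.55}\rceil$, so that $k\sim n^{0.45}$. We will show that, for every sequence of strategies $a\in\cA_n$,
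\begin{equation}\label{eq: goal}
\liminf_n\Pr\Bigl(\log\frac{W_{s,a}(Y)}{Q(Y)}\le nC+z_1\sqrt n\Bigr)>\eps .
\end{equation}
This suffices, by the argument of \citet{vh}. Consider a code with $M$ messages. The event that decoding is correct and $W_{s,a}(Y)\le MQ(Y)/n$ has average probability at most $1/n$, since the decoding sets are disjoint. Apply \eqref{eq: goal} to the strategies that minimize its probability. It follows that, for large $n$, every code with $\log M\ge nC+z_1\sqrt n+\log n$ has error probability above $\eps$.

Put $\xi_j=H_j/\sqrt L$ for $j\le k$, and define $T$ and $d$ as in Theorem~\ref{thm: martingale}, with $\alpha^2=V_{\min}$ and $\beta^2=V_{\max}$. The third-moment condition holds because $E|\xi_j|^3\le c\,\ell_L^3$. Let
\[
\delta_n=n^{-0.01}+|v_L^--V_{\min}|+|v_L^+-V_{\max}|,
\]
which tends to $0$. Both $R/\sqrt n$ and $H_{k+1}/\sqrt n$ tend to $0$ in probability. So, up to probability $o(1)$, the event in \eqref{eq: goal} contains $\{T\le z\}$.

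We claim that it also contains $\{d>\delta_n\}$, up to probability $o(1)$. Write $\bar G_j=E(G_j\mid\cF_{j-1})$, and let $g=cL\ell_L$ be the upper bound on $G_j$. Since $e^{-x}\le1-x/2$ on $[0,1]$,
\[
E\exp\Bigl(\frac1g\sum_{j=1}^k\bigl(\tfrac12\bar G_j-G_j\bigr)\Bigr)\le1 .
\]
Thus $\sum_jG_j\ge\frac12\sum_j\bar G_j-g\log n$ with probability at least $1-1/n$. On $\{d>\delta_n\}$, \eqref{eq: block moments} gives
\[
\sum_{j=1}^k\bar G_j\ge L^{0.3}\,k\,n^{-0.01}\ge\tfrac12n^{0.605},
\]
and hence $\sum_jG_j\ge n^{0.6}$ for large $n$, outside the exceptional event. Meanwhile $\sum_jH_j\le n^{0.55}$ with probability $1-o(1)$, by Chebyshev's inequality. The claim follows from \eqref{eq: blocks}. It remains to prove
\begin{equation}\label{eq: goal2}
\liminf_n\Pr(T\le z\text{ or }d>\delta_n)>\eps .
\end{equation}

\paragraph{Step 3: the converse with feedback.}
In case 2 we have $z>q(\eps;\alpha,\beta)$, so \eqref{eq: goal2} is statement (1) of Theorem~\ref{thm: martingale}.

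\paragraph{Step 4: the converse without feedback.}
In case 1 the input word is fixed, so $\nu_j$ is a function of $S_{(j-1)L}$ bounded by $c\,\ell_L^2$. By indecomposability, the covariance of two different $\nu_j$ is at most $c\,\ell_L^42^{-L/N_0}$ in absolute value. Therefore $\bar\nu=k^{-1}\sum_j\nu_j$ has variance tending to $0$.

Pass to a subsequence that realizes the limit inferior in \eqref{eq: goal2} and along which $E\bar\nu\to V\in[0,\infty]$. If $V\notin[V_{\min},V_{\max}]$, then $\Pr(d>\delta_n)\to1$, because $d\ge\dist(\bar\nu,[V_{\min},V_{\max}])$.

Otherwise $z>z_0\ge\sqrt V\,\Phi^{-1}(\eps)$. If $V=0$, then $ET^2\to0$ and $z>0$, so $\Pr(T\le z)\to1$. If $V>0$, then $\bar\nu\to V$ in probability and Lyapunov's condition holds. The martingale central limit theorem \citep[Corollary 3.1]{hh} gives $\Pr(T\le z)\to\Phi(z/\sqrt V)>\eps$. This proves \eqref{eq: goal2}.
\end{proof}

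\section{An Application to Memoryless Channels with Feedback}\label{sec: DMC}

A DMC $p(y\mid x)$ is a connected unifilar channel with one state. Let $\Pi$ be its set of capacity-achieving input laws, and let $Q^\circ$ be their common output law. Write $D_x$ and $\sigma_x^2$ for the mean and variance of $\log(p(Y\mid x)/Q^\circ(Y))$ when $Y\sim p(\cdot\mid x)$. Recall that $D_x$ is at most the capacity for every $x$ \citep[Theorem 4.5.1]{gallager}.

\begin{corollary}\label{cor: DMC}
For every DMC with feedback and every $\eps\in(0,1)$,
\[
\log M^*(n,\eps)=nC+q\bigl(\eps;\sqrt{V_{\min}},\sqrt{V_{\max}}\bigr)\sqrt n+o(\sqrt n),
\]
where $C$ is the capacity without feedback and
\[
V_{\min}=\min_{\pi\in\Pi}\sum_x\pi(x)\sigma_x^2,\qquad V_{\max}=\max_{\pi\in\Pi}\sum_x\pi(x)\sigma_x^2 .
\]
\end{corollary}

\begin{proof}
We only need to identify the constants in Theorem~\ref{thm: main}. Put $Q=(Q^\circ)^{\otimes L}$. Every strategy has $D(W_a\|Q)=E\sum_tD_{X_t}$. So \eqref{eq: dual}, together with independent inputs drawn from a law in $\Pi$, shows that $C_L$ is $L$ times the capacity without feedback. Next,
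\[
\log\frac{W_A(Y)}{Q(Y)}=LC+H-G,
\]
where
\[
H=\sum_{t=1}^L\Bigl(\log\frac{p(Y_t\mid X_t)}{Q^\circ(Y_t)}-D_{X_t}\Bigr),\qquad G=\sum_{t=1}^L(C-D_{X_t})\ge0 .
\]
Here $H$ is a martingale with bounded increments. For an input in $\cP_L$, let $\pi$ be the average of the laws of $X_1,\dots,X_L$. Lemma~\ref{lem: saturation} gives
\[
v=\sum_x\pi(x)\sigma_x^2+O(L^{-0.04}),\qquad EG+D(P_Y\|Q)\le L^{1/3}.
\]
Let $\pi p$ be the output law of $\pi$. Superadditivity and convexity of relative entropy give $D(P_Y\|Q)\ge L\,D(\pi p\|Q^\circ)$. The mutual information of $\pi$ is therefore
\[
\sum_x\pi(x)D_x-D(\pi p\|Q^\circ)\ge C-L^{-2/3}.
\]
By compactness, $\pi$ approaches $\Pi$ uniformly over $\cP_L$. Conversely, every $\pi\in\Pi$ arises from independent inputs, which lie in $\cP_L$. This identifies both limits.
\end{proof}

For $V_{\min}>0$, the lower bound in Corollary~\ref{cor: DMC} is due to \citet{wsa}, as is the upper bound when $V_{\min}=V_{\max}$. The new part is the matching upper bound for all channels with $V_{\min}<V_{\max}$. A single input letter may have a variance outside $[V_{\min},V_{\max}]$, but Lemma~\ref{lem: penalty} shows that an encoder cannot profit from this at order $\sqrt n$.

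\section{Conclusions}\label{sec: conclusions}

We found the second-order coding rate for two standard classes of finite-state channels, and we closed the gap between the known bounds for DMCs with feedback. In both classes the rate depends only on the extreme variances of nearly optimal inputs. Several questions remain:
\begin{itemize}
\item Inequality \eqref{eq: nested} bounds $V_{\min}$ from below and $V_{\max}$ from above by finite-block quantities. Effective bounds in the other direction would allow the variances to be computed to any accuracy.
\item We do not determine the third-order term, even for a DMC with feedback.
\item With feedback, we assumed that the encoder can track the state. For a hidden state, \eqref{eq: bellman} would have to be solved on a space of beliefs, and Lemma~\ref{lem: transfer} would need a new proof.
\item Continuous outputs, as in Gaussian intersymbol interference with a finite input constellation, would require versions of Lemmas~\ref{lem: majorant} and~\ref{lem: penalty} for unbounded increments.
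\end{itemize}

\begin{thebibliography}{99}\small

\bibitem[Altu\u{g} and Wagner(2014)]{aw}
Altu\u{g} Y, Wagner AB (2014) Feedback can improve the second-order coding performance in discrete memoryless channels. \emph{Proc. IEEE Int. Symp. Inform. Theory}.

\bibitem[Blackwell et~al.(1958)]{bbt}
Blackwell D, Breiman L, Thomasian AJ (1958) Proof of Shannon's transmission theorem for finite-state indecomposable channels. \emph{Ann. Math. Statist.} 29.

\bibitem[Csisz\'ar and K\"orner(2011)]{ck}
Csisz\'ar I, K\"orner J (2011) \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press.

\bibitem[Gallager(1968)]{gallager}
Gallager RG (1968) \emph{Information Theory and Reliable Communication}. Wiley.

\bibitem[Hall and Heyde(1980)]{hh}
Hall P, Heyde CC (1980) \emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem[Hayashi(2009)]{hayashi}
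Hayashi M (2009) Information spectrum approach to second-order coding rate in channel coding. \emph{IEEE Trans. Inform. Theory} 55.

\bibitem[Hayashi and Watanabe(2020)]{hw}
Hayashi M, Watanabe S (2020) Finite-length analyses for source and channel coding on Markov chains. \emph{Entropy} 22.

\bibitem[Liu et~al.(2020)]{lhv}
Liu J, van Handel R, Verd\'u S (2020) Second-order converses via reverse hypercontractivity. \emph{Math. Stat. Learn.} 2.

\bibitem[McNamara(1983)]{mcnamara}
McNamara JM (1983) Optimal control of the diffusion coefficient of a simple diffusion process. \emph{Math. Oper. Res.} 8.

\bibitem[Peng(2019)]{peng}
Peng S (2019) \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer.

\bibitem[Permuter et~al.(2008)]{pcvw}
Permuter H, Cuff P, Van Roy B, Weissman T (2008) Capacity of the trapdoor channel with feedback. \emph{IEEE Trans. Inform. Theory} 54.

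\bibitem[Polyanskiy et~al.(2010)]{ppv10}
Polyanskiy Y, Poor HV, Verd\'u S (2010) Channel coding rate in the finite blocklength regime. \emph{IEEE Trans. Inform. Theory} 56.

\bibitem[Polyanskiy et~al.(2011a)]{ppv11a}
Polyanskiy Y, Poor HV, Verd\'u S (2011a) Dispersion of the Gilbert--Elliott channel. \emph{IEEE Trans. Inform. Theory} 57.

\bibitem[Polyanskiy et~al.(2011b)]{ppv11b}
Polyanskiy Y, Poor HV, Verd\'u S (2011b) Feedback in the non-asymptotic regime. \emph{IEEE Trans. Inform. Theory} 57.

\bibitem[Polyanskiy and Verd\'u(2014)]{pv}
Polyanskiy Y, Verd\'u S (2014) Empirical distribution of good channel codes with nonvanishing error probability. \emph{IEEE Trans. Inform. Theory} 60.

\bibitem[Sabag and Permuter(2020)]{sp}
Sabag O, Permuter HH (2020) The duality upper bound for unifilar finite-state channels with feedback. \emph{Int. Zurich Seminar on Information and Communication}.

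\bibitem[Shannon(1957)]{shannon}
Shannon CE (1957) Certain results in coding theory for noisy channels. \emph{Information and Control} 1.

\bibitem[Srikant(2024)]{srikant}
Srikant R (2024) Rates of convergence in the central limit theorem for Markov chains, with an application to TD learning. arXiv:2401.15719, corrected version.

\bibitem[Strassen(1962)]{strassen}
Strassen V (1962) Asymptotische Absch\"atzungen in Shannons Informationstheorie. \emph{Trans. Third Prague Conf. Inform. Theory}.

\bibitem[Tomamichel and Tan(2014)]{tt}
Tomamichel M, Tan VYF (2014) Second-order coding rates for channels with state. \emph{IEEE Trans. Inform. Theory} 60.

\bibitem[Verd\'u and Han(1994)]{vh}
Verd\'u S, Han TS (1994) A general formula for channel capacity. \emph{IEEE Trans. Inform. Theory} 40.

\bibitem[Wagner et~al.(2020)]{wsa}
Wagner AB, Shende NV, Altu\u{g} Y (2020) A new method for employing feedback to improve coding performance. \emph{IEEE Trans. Inform. Theory} 66.

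\bibitem[Willems(1996)]{willems}
Willems FMJ (1996) Coding for a binary independent piecewise-identically-distributed source. \emph{IEEE Trans. Inform. Theory} 42.

\end{thebibliography}

\appendix

\section{Changing the Initial State}\label{app: transfer}

We prove Lemma~\ref{lem: transfer}. The proof does not use Lemma~\ref{lem: capacity}. In both cases the label is a strategy $\Omega\sim P$, and $P_Y$ is the output law under $(s,P)$.

In case 1, take $r_L=0$, $a(\Omega)=\Omega$ and $f(\Omega,y)=\tilde W_{s,\Omega}(y)/\tilde P_Y(y)$. The map $Q\mapsto\tilde Q$ is linear, so $Ef(\Omega,y)=1$. From the initial state $s$, the facts recorded before Lemma~\ref{lem: majorant} give $E|\log f-\iota|\le4$. Changing one output symbol changes $\log f$ by at most $c\,\ell_L$. By \eqref{eq: coupling}, changing the initial state to $s'$ moves the law of $\log f$ by at most $c\,\ell_L$ in Wasserstein distance.

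In case 2, choose in each state other than $s$ an input that has positive probability of reducing the distance to $s$ in the graph of possible transitions. Under this policy, the time $\tau$ needed to reach $s$ from $s'$ has an exponential tail. So $r_L=\lceil c\,\ell_L\rceil$ satisfies $\Pr(\tau>r_L)\le1/L$ for a suitable $c$. The time $\tau$ is a function of $s'$ and the outputs alone.

Follow this policy until time $\min\{\tau,r_L\}$. If $\tau\le r_L$, run $\Omega$ for the next $L$ steps. Let $y'$ be the outputs of those steps, and put $f=W_{s,\Omega}(y')/P_Y(y')$, with $0/0=0$. If $\tau>r_L$, put $f=1$. Use a fixed input at all remaining times. Then $Ef(\Omega,y)\le1$ for every $y$. Given $\tau\le r_L$, the variable $\log f$ has the law of $\iota$. The Wasserstein distance is therefore at most $E|\iota|/L$. This is bounded, since $E|\iota|\le I_s(P)+2\le L\log|\cY|+2$.

\section{Properties of $C_L(s)$}\label{app: capacity}

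We prove Lemma~\ref{lem: capacity}. Put $\bar C_L=\max_sC_L(s)$ and $b=2\log(|\cS|+1)$. Consider a strategy of length $L+L'$. Given the first $L$ outputs, the law of the remaining ones is a mixture over $S_L$ of laws $W_{s,a}$ with $a\in\cA_{L'}$. Apply \eqref{eq: dual} with the test law $Q_L^*\otimes Q_{L'}^*$. The chain rule, convexity and \eqref{eq: Qstar} give
\[
\bar C_{L+L'}\le\bar C_L+\bar C_{L'}+b .
\]
By subadditivity, $C=\lim_L\bar C_L/L$ exists and $\bar C_L\ge LC-b$.

Every scheme of length $N$ satisfies $E\log f\le C_N(s')$ from the initial state $s'$. Indeed, let $\iota$ be the information density of the input $a(\Omega)$. Then
\[
E[fe^{-\iota}]\le\sum_yP_Y(y)\,Ef(\Omega,y)\le1,
\]
and Jensen's inequality gives $E\log f\le E\iota$. Take $(s,P)$ attaining $\bar C_L$, and run $k$ schemes from Lemma~\ref{lem: transfer} in succession. This gives
\[
C_{k(L+r_L)}(s')\ge k(\bar C_L-c\,\ell_L)\qquad\text{for all }s'\text{ and }k .
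\]
Letting $k\to\infty$ shows that $\bar C_L\le(L+r_L)C+c\,\ell_L$, which is the upper bound in Lemma~\ref{lem: capacity}.

For the lower bound at length $N$, take $k=1$ and $L=N-r_N$. We may assume $L\ge1$, since this excludes only finitely many $N$. As $C_N(s')$ is nondecreasing in $N$ and $L+r_L\le N$,
\[
C_N(s')\ge\bar C_L-c\,\ell_L\ge LC-b-c\,\ell_L\ge NC-c\,\ell_N .
\]

\end{document}
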